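\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bvd}{\operatorname{bvd}}

\newenvironment{pf}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{1mm}{2mm} \par\vspace{0.6\baselineskip}}

\begin{document}

\title{Square energy, effective resistance, and the uniform spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a Hermitian matrix $H$, let $s^+(H)$ and $s^-(H)$ be the sums of the
squares of its positive and of its negative eigenvalues.  We prove that if
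$H$ has zero diagonal and is supported on a connected graph $G$, then
\[
  \min\{s^+(H),s^-(H)\}\ge\sum_{uv\in E(G)}R_{uv}\,|H_{uv}|^2,
\]
where $R_{uv}$ is the effective resistance of the edge $uv$ in the unweighted
graph $G$.  For the adjacency matrix, the right-hand side is the bound $n-1$
conjectured by Elphick, Farber, Goldberg, and Wocjan and proved by Liu, Tang,
and Zhang.  We find all cases of equality, which solves a problem of Hu and
Han on signed graphs.  We also prove a stability theorem of the correct order.
In particular, the least negative square energy of a connected $n$-vertex
graph other than a tree or $K_n$ is $n-1+\Theta(1/n)$.  The main step is to
show that every connected graph has a vector coloring in which each edge $uv$
has inner product at most $-R_{uv}/(2-R_{uv})$.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph with $n$ vertices, $m$ edges, and adjacency
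matrix $A$.  The classical energy of $G$ adds up the absolute values of the
eigenvalues of $A$ \cite{LiShiGutman}.  Its two quadratic relatives make sense
for any Hermitian matrix $H$ with eigenvalues $\lambda_1,\ldots,\lambda_n$:
\[
  s^+(H)=\sum_{\lambda_i>0}\lambda_i^2,
  \qquad
  s^-(H)=\sum_{\lambda_i<0}\lambda_i^2.
\]
We write $s^\pm(G)$ for $s^\pm(A)$.  These square energies entered graph theory
through a bound on the chromatic number that was conjectured by Wocjan and
Elphick \cite{WocjanElphick}, proved by Ando and Lin \cite{AndoLin}, and
extended to the vector chromatic number by Coutinho and Spier
\cite{CoutinhoSpier}.

Much of the later work was driven by the conjecture of Elphick, Farber,
Goldberg, and Wocjan \cite{EFGW} that
\begin{equation}\label{eq:EFGW}
  \min\{s^+(G),s^-(G)\}\ge n-1
\end{equation}
whenever $G$ is connected.  This inequality contains Hong's bound on the
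spectral radius \cite{Hong}, and it opens the problem list of Liu and Ning
\cite{LiuNing}.  After partial results in
\cite{AbiadEtAl,ZhangExtremal,AkbariLinear,AKMPZ}, it was proved by Liu, Tang,
and Zhang \cite{LTZ}.  Hu, Liu, and Wang \cite{HLW} then showed that trees and
complete graphs are the only extremal graphs.  Hu and Han \cite{HuHan} carried
\eqref{eq:EFGW} over to signed graphs and left the equality cases open.
Akbari, Hu, and Liu \cite{AHL} improved the bound for $2$-connected graphs
other than cycles.  They proved that $s^+(G)\ge n$, and that $s^-(G)>n$ if, for
example, $G$ is also triangle-free.

Two basic questions remain.  The first is what the number $n-1$ counts.
Elphick and Linz \cite[Section~10]{ElphickLinz} suggested that
\eqref{eq:EFGW} might be a special case of an inequality for weighted
matrices, but did not propose a form for it.  The second is what can be said
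about graphs that are nearly extremal.  We answer both questions.

A \emph{matrix on $G$} is a Hermitian matrix $H$ indexed by $V(G)$ such that
$H_{uv}=0$ whenever $uv\notin E(G)$.  In particular, its diagonal is zero.  For
an edge $e$, let $R_e=R_e(G)$ be the effective resistance between its ends when
every edge of $G$ is a unit resistor.  Note that $R_e$ does not depend on $H$.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph and let $H$ be a matrix on $G$.  Then
\begin{equation}\label{eq:main}
  \min\{s^+(H),s^-(H)\}\ge\sum_{uv\in E(G)}R_{uv}\,|H_{uv}|^2.
\end{equation}
Suppose that $H_{uv}\ne0$ on every edge.  Then $s^-(H)$ equals the right-hand
side if and only if $G$ is a tree, or $G$ is complete and $H=\gamma(xx^*-I)$
for some $\gamma>0$ and some vector $x$ with entries of modulus $1$.  The same
holds for $s^+(H)$ with $\gamma<0$.
\end{theorem}

By Kirchhoff's theorem, $R_e$ is the probability that $e$ belongs to a
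uniformly random spanning tree $T$ of $G$ \cite[Chapter~4]{LyonsPeres}.  This
gives Foster's identity $\sum_eR_e=n-1$, so \eqref{eq:EFGW} is the case $H=A$.
Let $H_T$ be obtained from $H$ by keeping only the entries on $T$.  Its
spectrum is symmetric about zero, so \eqref{eq:main} says that
\[
  s^\pm(H)\ge\mathbb E\,s^\pm(H_T).
\]
Thus each square energy of a matrix is at least the average square energy of
its spanning trees.  In particular, it is at least the minimum of
$\sum_{uv\in T}|H_{uv}|^2$ over spanning trees, in analogy with the
Poljak--Turz\'ik bound for maximum cuts \cite{PoljakTurzik}.  The average
cannot be replaced by the maximum: the triangle with weights $1,1,\eps$ has
$s^-=2-\sqrt2\,\eps+O(\eps^2)$.

The equality statement contains the theorem of \cite{HLW}, and it solves
\cite[Problem~6.1]{HuHan}.

\begin{corollary}\label{cor:signed}
A connected signed graph on $n$ vertices has $s^-=n-1$ if and only if it is a
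tree or a balanced complete graph.  It has $s^+=n-1$ if and only if it is a
tree or an antibalanced complete graph.
\end{corollary}

We turn to stability.  A \emph{block graph} is a graph whose blocks are all
complete.  Let $\bvd(G)$ be the least number of vertices whose deletion turns
$G$ into a block graph.

\begin{theorem}\label{thm:stability}
Let $G$ be a connected graph with $n$ vertices and maximum degree $\Delta$, and
let $H$ be a matrix on $G$ with $|H_{uv}|=1$ on every edge.
\begin{enumerate}
\item We have $\min\{s^+(H),s^-(H)\}\ge n-1+\bvd(G)/23$.
\item If $G$ is neither a tree nor complete, then
\[
  \min\{s^+(H),s^-(H)\}\ge n-1+\frac1{1000\Delta}.
\]
\end{enumerate}
Apart from the constants, both bounds are best possible, already for
$s^-(G)$.  In particular, the minimum of $s^-(G)$ over the connected
$n$-vertex graphs that are neither trees nor complete is $n-1+\Theta(1/n)$.
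\end{theorem}

Theorem~\ref{thm:main} rests on the following geometric result.

\begin{theorem}\label{thm:coloring}
For every connected graph $G$ there are unit vectors $y_v$, $v\in V(G)$, such
that
\[
  \langle y_u,y_v\rangle\le-\frac{R_{uv}}{2-R_{uv}}
  \qquad\text{for every edge }uv.
\]
\end{theorem}

For a tree this asks for antipodal vectors on each edge, and for $K_n$ it asks
for a regular simplex.  The use of vector colorings to bound square energies
comes from \cite{AndoLin,CoutinhoSpier}.  The closest earlier result is in
\cite[Section~1.2]{LTZ}, where duality gives unit vectors with
$\sum_{uv\in E(G)}2/(1-\langle y_u,y_v\rangle)\le2m-n+1$.
Theorem~\ref{thm:coloring} bounds each term of this sum separately, by
$2-R_{uv}$.  This edge-by-edge control is what allows arbitrary weights.

The proof is an induction with three steps.  Two of them are borrowed from
\cite{LTZ}: gluing at a cut vertex, and averaging over all vertex deletions.
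To make the averaging work on each edge, we prove a lower bound for the total
increase of a resistance under vertex deletions.  That bound is too weak for
edges of resistance close to $1$.  The third step removes such an edge, colors
the rest of the graph, and then turns the coloring gradually along an
electrical potential until the edge can be put back.  The last two steps fit
together only after the statement is strengthened for edges that lie in no
triangle.  The results of \cite{LTZ,HLW} are not assumed.

Section~\ref{sec:prelim} contains an identity for the square energy and the
strengthened statement.  Vertex deletion is treated in
Section~\ref{sec:deletion}.  In Section~\ref{sec:insertion} we insert edges of
large resistance and prove Theorem~\ref{thm:coloring}.
Section~\ref{sec:blocks} studies the block structure of nearly extremal
graphs, and Section~\ref{sec:proofs} proves Theorems~\ref{thm:main}
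and~\ref{thm:stability}.

\section{Preliminaries and the square-energy identity}
\label{sec:prelim}

We write $\lVert\cdot\rVert_F$ for the Frobenius norm, $\lVert\cdot\rVert$ for
the Euclidean and operator norms, and $J$ for the all-ones matrix.  For real
symmetric matrices, $\langle X,Y\rangle=\tr(XY)$.  A \emph{correlation matrix}
is the Gram matrix of a family of real unit vectors.  We orient every edge
arbitrarily and put $X_e=X_{uv}$ for $e=uv$.  A matrix indexed by a subset of
$V(G)$ is extended to $V(G)$ by zeros when necessary.

Let
\[
  \Lambda(x)=2-\frac2{1-x}\qquad(x\le0).
\]
This function is concave and strictly decreasing, and $\Lambda(0)=0$.  The next
lemma is the estimate of \cite[Section~1.2]{LTZ}, written with weights and with
all error terms retained.

\begin{lemma}\label{lem:identity}
Let $H$ be a matrix on $G$, let $P\succeq0$ be its positive spectral part, and
put $M_{uv}=|P_{uv}|^2$.  If $K$ is a correlation matrix with $K_e\le0$ on every
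edge, then
\begin{equation}\label{eq:identity}
\begin{split}
  s^-(H)={}&\sum_{e\in E(G)}\Lambda(K_e)|H_e|^2
  +2\sum_{e\in E(G)}(1-K_e)\Bigl|P_e-\frac{H_e}{1-K_e}\Bigr|^2\\
  &+2\sum_{\{u,v\}\notin E(G)}(1-K_{uv})|P_{uv}|^2+\langle K,M\rangle,
\end{split}
\end{equation}
where the third sum runs over unordered pairs of distinct vertices.  All terms
on the right are nonnegative.
\end{lemma}

\begin{pf}
We have
\[
  s^-(H)=\lVert H-P\rVert_F^2
  =2\sum_e|H_e|^2-4\sum_e\operatorname{Re}(\overline{H_e}P_e)
  +\lVert P\rVert_F^2.
\]
Substitute $\lVert P\rVert_F^2=\langle J-K,M\rangle+\langle K,M\rangle$, note
that $J-K$ has zero diagonal, and complete the square on each edge.  This gives
\eqref{eq:identity}.  Finally, $K_{uv}\le1$, and $M=P\circ\overline P$ is
positive semidefinite by the Schur product theorem.
\end{pf}

\begin{lemma}\label{lem:gluing}
Let $K^1$ and $K^2$ be correlation matrices whose index sets share exactly one
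element $v$.  They have a common extension to a correlation matrix $K$ with
$K_{xz}=K^1_{xv}K^2_{vz}$ for all indices $x$ of $K^1$ and $z$ of $K^2$.
\end{lemma}

\begin{pf}
Represent both matrices with the same vector $y_v$, and place the components
orthogonal to $y_v$ in two mutually orthogonal subspaces.
\end{pf}

A \emph{hole} is an induced cycle of length at least $4$, and a \emph{diamond}
is an induced $K_4-e$.  The following fact is standard.

\begin{lemma}\label{lem:hole}
A graph is a block graph if and only if it has no hole and no diamond.
\end{lemma}

\begin{pf}
A hole or a diamond lies in a single block, which is then not complete.
Conversely, a noncomplete block $B$ contains an induced path $xvz$.  Take a
shortest $x$--$z$ path in $B-v$.  If $v$ is adjacent to all of its vertices,
then $v$ and the first three of them form a diamond.  Otherwise $v$ forms a
hole with a segment between two successive neighbors of $v$ on the path.
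\end{pf}

For electrical networks we refer to \cite[Chapter~2]{LyonsPeres}.  Given an
edge $e=ab$, let
\[
  C_e(G)=\min\Bigl\{\sum_{uv\in E(G)\setminus\{e\}}(\psi(u)-\psi(v))^2:
  \psi(a)=1,\ \psi(b)=0\Bigr\}
\]
be the effective conductance between $a$ and $b$ in $G-e$.  Then
$R_e=1/(1+C_e)$.  This number depends only on the block containing $e$.  It
equals $1$ exactly for bridges, and it equals $2/r$ in a block $K_r$.  If $a$
and $b$ have $j$ common neighbors, then $C_e\ge j/2$.  In particular,
$R_e\le2/3$ if $e$ lies in a triangle.

Define two functions on $[0,1]$ by
\[
  f(x)=\frac{x}{2-x},
  \qquad
  g(x)=
  \begin{cases}
    f(x),&0\le x\le\frac12,\\[1mm]
    \dfrac13\sqrt{\dfrac{5x-1}{3(1-x)}},&\frac12\le x\le\frac7{10},\\[3mm]
    1-\frac{40}{27}(1-x),&\frac7{10}\le x\le1.
  \end{cases}
\]
Observe that
\begin{equation}\label{eq:f-facts}
  f(R_e)=\frac1{1+2C_e},
  \qquad
  \Lambda(-f(x))=x.
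\end{equation}

\begin{lemma}\label{lem:functions}
The functions $f$ and $g$ are increasing, convex, and continuously
differentiable.  Moreover:
\begin{enumerate}
\item $g(x)/g'(x)=(1-x)(5x-1)/2$ for $\frac12\le x\le\frac7{10}$;
\item $g\ge f$, with strict inequality on $(\frac12,1)$;
\item $f'\ge\frac94f$ on $[0,\frac23]$, and $g'\ge\frac94g$ on
$[0,\frac7{10}]$.
\end{enumerate}
\end{lemma}

\begin{pf}
The function $f$ is increasing and convex, and $f/f'=x(2-x)/2$.  Logarithmic
differentiation shows that the middle piece of $g$ satisfies $g/g'=\Theta$,
where $\Theta(x)=(1-x)(5x-1)/2$.  Hence $g''=g(1-\Theta')/\Theta^2>0$ there.
Adjacent pieces have the same value and slope, namely $\frac13$ and $\frac89$
at $x=\frac12$, and $\frac59$ and $\frac{40}{27}$ at $x=\frac7{10}$.

Since $f/f'-\Theta=(2x-1)^2/2$, we have $g>f$ on $(\frac12,\frac7{10}]$.  On
$[\frac7{10},1]$ the function $g-f$ is concave, positive at the left end, and
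zero at the right end.  The last assertion holds because $f/f'\le\frac49$ on
$[0,\frac23]$ and $\Theta\le\frac25$.
\end{pf}

We call a correlation matrix $K$ indexed by $V(G)$ \emph{admissible} for $G$ if
\[
  K_e\le
  \begin{cases}
    -f(R_e)&\text{for every edge $e$ that lies in a triangle},\\
    -g(R_e)&\text{for every other edge $e$}.
  \end{cases}
\]
Since $g\ge f$, an admissible matrix is the Gram matrix of vectors as in
Theorem~\ref{thm:coloring}.

\section{Effective resistance under vertex deletion}
\label{sec:deletion}

In this section $G$ is a $2$-connected graph on $n\ge3$ vertices and $e=ab$ is a
fixed edge.  Sums over $v$ run over $V(G)\setminus\{a,b\}$.  Put $C=C_e(G)>0$
and $C_v=C_e(G-v)$.  For a function $\psi$ on $V(G)$, write
\[
  D\psi=\psi(a)-\psi(b),
  \qquad
  \calE(\psi)=\sum_{uu'\in E(G)\setminus\{e\}}(\psi(u)-\psi(u'))^2,
\]
and let $\calE_v(\psi)$ be the part of this sum that comes from the edges at
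$v$.

Let $\varphi$ be the minimizer in the definition of $C$.  It takes values in
$[0,1]$.  By minimality, the bilinear form associated with $\calE$ satisfies
\begin{equation}\label{eq:harmonic}
  \calE(\varphi,\psi)=C\,D\psi\qquad\text{for every }\psi.
\end{equation}
Take for $\psi$ the indicator of $\{\varphi>s\}$, where $0<s<1$.  Then
\eqref{eq:harmonic} says that the differences $|\varphi(u)-\varphi(u')|$ on the
edges of $G-e$ crossing the level $s$ add up to $C$.  Applying Cauchy--Schwarz
on each edge, we obtain the Nash-Williams type estimate
\begin{equation}\label{eq:levels}
  \calE(\zeta\circ\varphi)\le C\int_0^1\zeta'(s)^2\,ds
\end{equation}
for every continuous piecewise linear function $\zeta$.

For $v\ne a,b$, put $\alpha_v=1-\varphi(v)$ if $v\sim a$, and $\alpha_v=0$
otherwise.  Put $\beta_v=\varphi(v)$ if $v\sim b$, and $\beta_v=0$ otherwise.
These are the currents on the edges at $a$ and at $b$.  We write $\sum_y$ for a
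sum over the list of all the numbers $\alpha_v$ and $\beta_v$.  By
\eqref{eq:harmonic} and $\calE(\varphi)=C$,
\begin{equation}\label{eq:currents}
  \sum_v\alpha_v=\sum_v\beta_v=C,
  \qquad
  \sum_yy^2\le C,
  \qquad
  \sum_v\calE_v(\varphi)=2C-\sum_yy^2.
\end{equation}

\begin{lemma}\label{lem:deletion}
Let $c=\frac12$, or let $c=1$ and suppose that $e$ lies in no triangle.  Then
\begin{equation}\label{eq:deletion}
  (C+c)^2\sum_v\Bigl(\frac1{C_v+c}-\frac1{C+c}\Bigr)
  \ge2C+\sum_y\Bigl(\frac{y^3}C-y^2\Bigr).
\end{equation}
\end{lemma}

\begin{pf}
Fix $v$, and write $\alpha=\alpha_v$, $\beta=\beta_v$, and
$Q(\psi)=\calE(\psi)+c(D\psi)^2$.  By the definition of $C_v$, every $\psi$
satisfies
\[
  Q(\psi)-\calE_v(\psi)\ge(C_v+c)(D\psi)^2\ge2D\psi-\frac1{C_v+c}.
\]
Take $\psi=(\varphi+\eta)/(C+c)$, where $\eta$ is arbitrary.  By
\eqref{eq:harmonic}, we have $Q(\varphi+\eta)=(C+c)(1+2D\eta)+Q(\eta)$.
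Therefore
\begin{equation}\label{eq:test}
  (C+c)^2\Bigl(\frac1{C_v+c}-\frac1{C+c}\Bigr)
  \ge\calE_v(\varphi+\eta)-Q(\eta).
\end{equation}

The intervals $(0,\beta)$ and $(1-\alpha,1)$ are disjoint, because
$\alpha+\beta=1$ when both are nonempty.  Let $\zeta$ be continuous, with slope
$\beta/C$ on the first interval, slope $\alpha/C$ on the second, and slope $0$
elsewhere.  Put $\eta=\zeta\circ\varphi$.  By \eqref{eq:levels},
\[
  Q(\eta)\le\frac{\alpha^3+\beta^3}C+c\,\frac{(\alpha^2+\beta^2)^2}{C^2}.
\]
Since $\zeta$ is nondecreasing, adding $\eta$ to $\varphi$ does not reduce the
absolute difference on any edge.  If the edge $av$ is present, its difference
grows from $\alpha$ to $\alpha+\alpha^2/C$, and similarly for $vb$.  Hence
\[
  \calE_v(\varphi+\eta)\ge\calE_v(\varphi)
  +\frac{2(\alpha^3+\beta^3)}C+\frac{\alpha^4+\beta^4}{C^2}.
\]
The hypothesis gives $\alpha^4+\beta^4\ge c(\alpha^2+\beta^2)^2$, since
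$\alpha\beta=0$ when $e$ lies in no triangle.  So the right-hand side of
\eqref{eq:test} is at least $\calE_v(\varphi)+(\alpha^3+\beta^3)/C$.  Sum over
$v$ and use \eqref{eq:currents}.
\end{pf}

\begin{proposition}[Averaging over vertex deletions]\label{prop:averaging}
\leavevmode
\begin{enumerate}
\item If $e$ lies in a triangle or $R_e(G)\le\frac12$, then
\[
  \sum_vf\bigl(R_e(G-v)\bigr)\ge(n-1)f\bigl(R_e(G)\bigr).
\]
\item If $e$ lies in no triangle and $\frac12\le R_e(G)\le\frac7{10}$, then
\[
  \sum_vg\bigl(R_e(G-v)\bigr)\ge(n-1)g\bigl(R_e(G)\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{pf}
Each sum has $n-2$ terms.  By \eqref{eq:f-facts}, the first assertion says that
the left-hand side of \eqref{eq:deletion}, with $c=\frac12$, is at least
$C+\frac12$.  Put
\[
  \eps=C-\tfrac12,
  \qquad
  q(y)=y\bigl(y-\tfrac12\bigr)(y-\eps)=y^3-Cy^2+\tfrac12\eps y.
\]
Since $\sum_yy=2C$, the right-hand side of \eqref{eq:deletion} equals
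$C+\frac12+C^{-1}\sum_yq(y)$.  It thus suffices to prove that $\sum_yq(y)\ge0$.

If $C\ge1$, this follows from \eqref{eq:currents}, because
\[
  \sum_yq(y)=\sum_yy\bigl(y-\tfrac12\bigr)^2+(C-1)\Bigl(C-\sum_yy^2\Bigr).
\]

Suppose that $C<1$.  Then $R_e(G)>\frac12$, so $a$ and $b$ have a common
neighbor $w$, and $0\le\eps<\frac12$.  After exchanging $a$ and $b$ if
necessary, we have $\alpha_w=\frac12+\delta$ and $\beta_w=\frac12-\delta$ with
$\delta\ge0$.  These two currents contribute
\[
  q\bigl(\tfrac12+\delta\bigr)+q\bigl(\tfrac12-\delta\bigr)
  =(3-2C)\delta^2\ge\delta^2.
\]
Write $q(y)=r(y)(\eps-y)$, where $r(y)=y(\frac12-y)$.  The other currents at
$a$ have sum $\eps-\delta$, so $\delta\le\eps$.  Each of them satisfies
$q(y)\ge y(\frac12-\eps+\delta)\delta$, and together they contribute at least
$\delta\,r(\eps-\delta)$.

The other currents at $b$ have sum $\eps+\delta\le2\eps$.  Now $q(y)<0$ only if
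$\eps<y<\frac12$, and at most one of these currents can lie in that interval.
Such a current satisfies $y\le\eps+\delta$.  As $|r'|\le\frac12$ on
$[0,\frac12]$, we get
\[
  q(y)\ge-\delta\,r(y)\ge-\delta\bigl(r(\eps-\delta)+\delta\bigr).
\]
The three contributions have a nonnegative sum, which proves the first
assertion.

For the second, write $R=R_e(G)$ and take $c=1$.  Since
$y^3/C-y^2\ge-Cy/4$ for $y\ge0$, Lemmas~\ref{lem:deletion}
and~\ref{lem:functions} give
\[
  \sum_v\bigl(R_e(G-v)-R\bigr)
  \ge R^2\Bigl(2C-\frac{C^2}2\Bigr)
  =\frac{(1-R)(5R-1)}2=\frac{g(R)}{g'(R)}.
\]
By convexity of $g$, it follows that
$\sum_v\bigl(g(R_e(G-v))-g(R)\bigr)\ge g(R)$.
\end{pf}

\section{Edges of large resistance and the vector coloring}
\label{sec:insertion}

Adding an edge to a graph lowers the resistances of the other edges, and so it
relaxes their constraints.  The next lemma measures this gain.

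\begin{lemma}\label{lem:budget}
Let $F=g$ and $0<x\le1$, or let $F=f$ and $0<x\le\frac23$.  Put
$\lambda=F(x)+\frac x5(1-F(x))$.  Then
\[
  F(x-\delta)\le F(x)-\tfrac{40}{27}\lambda\delta
  \qquad\text{for }0\le\delta\le\tfrac3{10}x^2.
\]
\end{lemma}

\begin{pf}
By convexity we may take $\delta=\frac3{10}x^2$, so that
$\frac{40}{27}\delta=\frac49x^2$.

First let $x\le\frac7{10}$.  From $F\ge f$ we get
$x(1-F(x))\le2(1-x)F(x)$, and hence $\lambda\le\frac15(7-2x)F(x)$.
Lemma~\ref{lem:functions} gives $F(x-\delta)\le F(x)\exp(-z)$ with
$z=\frac{27}{40}x^2$.  The claim follows from
\[
  1-\exp(-z)\ge x^2\Bigl(\frac{27}{40}-\frac{729}{3200}x^2\Bigr)
  \ge x^2\Bigl(\frac{28}{45}-\frac8{45}x\Bigr)
  =\frac49x^2\cdot\frac{7-2x}5.
\]
Here we used $\frac{27}{40}>\frac{28}{45}$ and $\frac{729}{3200}x<\frac8{45}$.

Now let $x=1-s$ with $0\le s\le\frac3{10}$, so that $F=g$ and
$g(x)=1-\frac{40}{27}s$.  Then $\lambda\le1-\frac{32}{27}s$ and
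$x-\delta\le\frac7{10}-\frac25s$.  It suffices to show that
\[
  \Gamma(s):=g\Bigl(\frac7{10}-\frac25s\Bigr)
  +\frac49(1-s)^2\Bigl(1-\frac{32}{27}s\Bigr)+\frac{40}{27}s\le1.
\]
All three summands are convex on $[0,\frac3{10}]$.  At the endpoints,
$\Gamma(0)=\frac59+\frac49=1$ and
$\Gamma(\frac3{10})<0.410+0.141+0.445<1$.
\end{pf}

The construction below localizes with a sine window, as in the IMS formula for
Schr\"odinger operators \cite[Section~3.1]{CFKS}.

\begin{proposition}[Edge insertion]\label{prop:insertion}
Let $G$ be connected, and let $e=ab$ be an edge with
$\frac7{10}\le R_e(G)<1$.  If $G-e$ has an admissible matrix, then so does $G$.
\end{proposition}

\begin{pf}
Put $\tau=1-R_e(G)\in(0,\frac3{10}]$.  The edge $e$ is not a bridge and lies in
no triangle.  Thus $G-e$ is connected and has the same triangles as $G$.  Let
$\theta$ be the potential of the unit current from $a$ to $b$ in $G$, with
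$\theta_b=0$.  Then $0\le\theta_v\le\theta_a=1-\tau$ for every $v$.

Consider an edge $uv\ne e$, and put $x=R_{uv}(G-e)$ and
$t=|\theta_u-\theta_v|$.  We claim that
\begin{equation}\label{eq:update}
  R_{uv}(G)=x-\frac{t^2}\tau,
  \qquad
  t\le\tau x.
\end{equation}
Let $L$ and $L_0$ be the Laplacians of $G$ and $G-e$, regarded as invertible
operators on $\one^\perp$.  Let $d=\one_a-\one_b$ and $d'=\one_u-\one_v$.  Since
$L=L_0+dd^\top$, the Sherman--Morrison formula gives
\[
  \tau=\frac1{1+d^\top L_0^{-1}d},
  \qquad
  L^{-1}=L_0^{-1}-\tau L_0^{-1}dd^\top L_0^{-1}.
\]
With $\sigma=d^\top L_0^{-1}d'$, we obtain $t=\tau|\sigma|$ and
$R_{uv}(G)=x-\tau\sigma^2$.  By the maximum principle, all values of the
potential $L_0^{-1}d'$ lie between its values at $u$ and $v$, which differ by
$x$.  So $|\sigma|\le x$, and \eqref{eq:update} follows.

Let $y_v\in\R^n$ be unit vectors whose Gram matrix is admissible for $G-e$.
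Choose an orthogonal map $O$ with $Oy_b=-y_a$.  Define unit vectors
$Y_v\in L^2([0,1];\R^n)$ by
\[
  Y_v(s)=\sqrt2\,\bigl|\sin\pi(s-\theta_v)\bigr|\cdot
  \begin{cases}
    y_v,&s<\theta_v,\\
    Oy_v,&s\ge\theta_v.
  \end{cases}
\]
Suppose that $t=\theta_u-\theta_v\ge0$.  The function
$2\sin\pi(s-\theta_u)\sin\pi(s-\theta_v)$ has integral $\cos\pi t$ over
$[0,1]$.  It is negative on $(\theta_v,\theta_u)$ and nonnegative elsewhere.
Its integral over $(\theta_v,\theta_u)$ is $-\omega(t)$, where
\[
  \omega(t)=\frac{\sin\pi t}\pi-t\cos\pi t
  =\int_0^t\pi s\sin\pi s\,ds\le\frac{\pi^2t^3}3.
\]
Consequently
\begin{equation}\label{eq:twist}
  \langle Y_u,Y_v\rangle
  =\bigl(\cos\pi t+\omega(t)\bigr)\langle y_u,y_v\rangle
  +\omega(t)\langle y_u,Oy_v\rangle,
\end{equation}
and both coefficients are nonnegative.

We check that the Gram matrix of the $Y_v$ is admissible for $G$.  Since
$\pi^2<9.87<\frac{800}{81}$, we have
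\begin{equation}\label{eq:pi}
  \frac{\pi^2\tau}2\le\frac{3\pi^2}{20}<\frac{40}{27}.
\end{equation}
On the edge $e$ we have $t=1-\tau$ and $\langle y_a,Oy_b\rangle=-1$.  So
\eqref{eq:twist} and \eqref{eq:pi} give
\[
  -\langle Y_a,Y_b\rangle\ge\cos\pi\tau\ge1-\frac{\pi^2\tau^2}2
  \ge1-\frac{40}{27}\tau=g\bigl(R_e(G)\bigr).
\]

For any other edge $uv$, let $F=f$ if it lies in a triangle, in which case
$x\le\frac23$, and let $F=g$ otherwise.  Put $\delta=t^2/\tau$.  By
\eqref{eq:update}, we have $\delta\le\frac3{10}x^2$ and
$\frac23t\le\frac x5$.  Apply \eqref{eq:twist} with
$\langle y_u,y_v\rangle\le-F(x)$ and $\langle y_u,Oy_v\rangle\le1$.  With
$\lambda$ as in Lemma~\ref{lem:budget}, we obtain
\begin{align*}
  -\langle Y_u,Y_v\rangle
  &\ge F(x)-F(x)(1-\cos\pi t)-\bigl(1-F(x)\bigr)\omega(t)\\
  &\ge F(x)-\frac{\pi^2t^2}2\lambda
  \ge F(x)-\frac{40}{27}\lambda\delta\\
  &\ge F(x-\delta)=F\bigl(R_{uv}(G)\bigr),
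\end{align*}
as required.
\end{pf}

We can now prove Theorem~\ref{thm:coloring}, in a form that also prepares the
equality case.

\begin{theorem}\label{thm:admissible}
Every connected graph $G$ has an admissible matrix $K$.  If $G$ is not a block
graph, then $K$ can be chosen so that $K_e<-f(R_e)$ for at least one edge $e$.
\end{theorem}

\begin{pf}
We use induction on the number of edges.  The graphs $K_1$ and $K_2$ are
trivial.  If $G$ has a cut vertex $v$, write it as the union of two smaller
connected graphs that share only $v$.  Resistances and triangles are determined
within blocks, so both assertions follow from Lemma~\ref{lem:gluing}.

Let $G$ be $2$-connected.  Then $R_e<1$ for every edge.  If some edge has
$R_e\ge\frac7{10}$, then Proposition~\ref{prop:insertion} gives an admissible
matrix, and on this edge $K_e\le-g(R_e)<-f(R_e)$.

It remains to treat the case in which $R_e<\frac7{10}$ for all edges.  For each
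vertex $v$, let $K^{(v)}$ be the matrix given by induction for $G-v$, and put
\[
  K=\frac1{n-1}\sum_{v\in V(G)}K^{(v)}.
\]
This is a correlation matrix.  An edge that lies in no triangle of $G$ lies in
no triangle of $G-v$, and $g\ge f$, with equality on $[0,\frac12]$.  Hence
Proposition~\ref{prop:averaging} shows that $K$ is admissible.

Suppose, in this last case, that $G$ is not a block graph.  If some edge lies
in no triangle and has $R_e>\frac12$, then again $K_e\le-g(R_e)<-f(R_e)$.
Otherwise the first part of Proposition~\ref{prop:averaging} applies to every
edge.  Let $U$ be the vertex set of a hole or a diamond.  If there is a vertex
$w\notin U$, then $G-w$ is not a block graph.  Thus
$K^{(w)}_e<-f(R_e(G-w))$ for some edge $e$, and the strict inequality passes
to $K$.  If $U=V(G)$, then $G$ is the diamond, because the edges of a cycle of
length at least $4$ have resistance at least $\frac34$.  An outer edge $e$ of
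the diamond has $R_e=\frac58$, and
$K_e\le-\frac13(1+\frac12)<-\frac5{11}=-f(R_e)$.
\end{pf}

\section{Block structure and the cut-vertex obstruction}
\label{sec:blocks}

We first show that holes and diamonds force a definite gain.  They play the
part that induced paths play in Zhang's $P_3$-removal lemma
\cite{ZhangExtremal}.

\begin{proposition}\label{prop:bvd}
Every connected graph $G$ on $n$ vertices has a correlation matrix $K$ such
that $K_e\le0$ on every edge and
\[
  \sum_{e\in E(G)}\Lambda(K_e)\ge n-1+\frac{\bvd(G)}{23}.
\]
\end{proposition}

\begin{pf}
We use induction on $n$, the case $n=1$ being trivial.  If $G$ is complete,
take $K=(nI-J)/(n-1)$, for which $\Lambda(K_e)=2/n$.  Suppose that $G$ is the
union of smaller connected graphs $G_1$ and $G_2$ sharing one vertex.  Every
hole or diamond lies in one of them, so $\bvd(G)\le\bvd(G_1)+\bvd(G_2)$ by
Lemma~\ref{lem:hole}.  The claim then follows from Lemma~\ref{lem:gluing}.

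Now let $G$ be $2$-connected and noncomplete.  Let $U$ induce a hole or a
diamond, and put $k=|U|$.  There is a correlation matrix $K^U$ on $U$ that is at
most $-1/\sqrt2$ on the $k$ edges of the spanning cycle of $G[U]$, and is zero
on the chord of the diamond.  For an even hole, use antipodal vectors.  For an
odd hole, use plane vectors with successive angles $\pi(1-1/k)$.  For the
diamond, put orthonormal vectors $y,y'$ on the chord and $-(y+y')/\sqrt2$ on the
other two vertices.

For $u\in U$, let $K^{(u)}$ be given by induction for $G-u$.  Then
\[
  K=\frac1k\Bigl(K^U+\sum_{u\in U}K^{(u)}\Bigr)
\]
is a correlation matrix.  For an edge $e$, the entry $K_e$ is the mean of $k$
nonpositive numbers indexed by $u\in U$.  These are $K^{(u)}_e$ if $u\notin e$,
and $\frac12K^U_e$ if $u\in e$.  Use the concavity of $\Lambda$, together with
$\bvd(G-u)\ge\bvd(G)-1$, to obtain
\[
  \sum_e\Lambda(K_e)\ge n-2+\frac{\bvd(G)-1}{23}
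  +2\Lambda\Bigl(-\frac1{2\sqrt2}\Bigr).
\]
The last term equals $4/(1+2\sqrt2)$, which exceeds $1+\frac1{23}$.
\end{pf}

For the rest of this section, $G$ is a connected block graph with $n\ge2$.
Give every block $K_r$ the matrix $(rI-J)/(r-1)$ and glue these matrices by
Lemma~\ref{lem:gluing}.  The resulting correlation matrix $K$ satisfies
$K_e=-1/(r-1)=-f(R_e)$ on each edge of a block $K_r$.  In general, $K_{xz}$ is
the product of the edge entries along the shortest $x$--$z$ path.

Let $H$ be a matrix on $G$, define $P$ and $M$ as in Lemma~\ref{lem:identity},
and put
\[
  \xi=s^-(H)-\sum_eR_e|H_e|^2.
\]
By \eqref{eq:f-facts}, $\xi$ is the sum of the last three terms of
\eqref{eq:identity}.  In particular,
\begin{equation}\label{eq:block-errors}
  \langle K,M\rangle\le\xi,
  \qquad
  2\Bigl|P_e-\frac{r-1}rH_e\Bigr|^2\le\xi
  \quad\text{for every edge $e$ of a block }K_r.
\end{equation}

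In \cite{HLW}, a clique meeting a bridge is excluded by showing that certain
non-edge entries of $P$ vanish.  The next lemma is a quantitative form of that
idea, and it applies whatever the neighboring block is.

\begin{lemma}[Cut-vertex obstruction]\label{lem:cut}
Let $B$ be a block with at least three vertices, and let $v\in V(B)$ be a cut
vertex of $G$.  Let $V_1$ be the vertex set of the component of $G-v$ that
contains $B-v$, and put $V_2=V(G)\setminus(V_1\cup\{v\})$.  Let $p_i$ be the
restriction of column $v$ of $P$ to $V_i$.  Then
\[
  \lVert p_1\rVert\,\lVert p_2\rVert\le\tfrac52\lVert H\rVert\sqrt\xi.
\]
\end{lemma}

\begin{pf}
The shortest path from a vertex $x\in V_1$ to any vertex outside $V_1$ uses an
edge of $B$.  Hence $|K_{xz}|\le\frac12$ for all $x\in V_1$ and $z\notin V_1$.
Let $Y$ be the submatrix of $P$ with rows in $V_1$ and columns in $V_2$.  The
non-edge term of \eqref{eq:identity} gives $\lVert Y\rVert_F^2\le\xi$.

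Let $k$ be column $v$ of $K$, and put $Z=\operatorname{diag}(k)$.  Since
$K_{vv}=1$, we have $K-kk^\top\succeq0$.  Therefore
\[
  \lVert P^{1/2}ZP^{1/2}\rVert_F^2=\tr(ZPZP)=\langle kk^\top,M\rangle
  \le\langle K,M\rangle\le\xi,
\]
and so $\lVert PZP\rVert_F\le\lVert H\rVert\sqrt\xi$.  Write $P_i$ and $Z_i$ for
the principal submatrices on $V_i$.  The submatrix of $PZP$ with rows in $V_1$
and columns in $V_2$ is
\[
  P_1Z_1Y+p_1p_2^*+YZ_2P_2.
\]
Now $\lVert Z_1\rVert\le\frac12$, $\lVert Z_2\rVert\le1$, and
$\lVert P_i\rVert\le\lVert H\rVert$.  The triangle inequality gives
$\lVert p_1p_2^*\rVert_F\le(1+\frac12+1)\lVert H\rVert\sqrt\xi$.
\end{pf}

\section{Proofs of the main theorems}
\label{sec:proofs}

Since $s^+(H)=s^-(-H)$, it is enough to treat $s^-$ in both theorems.

\medskip
\begin{pf}[Proof of Theorem~\ref{thm:main}]
We may assume that $n\ge2$.  Take $K$ from Theorem~\ref{thm:admissible}.  By
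\eqref{eq:f-facts}, we have $\Lambda(K_e)\ge R_e$ on every edge, and
\eqref{eq:main} follows from Lemma~\ref{lem:identity}.

If $G$ is a tree, then the spectrum of $H$ is symmetric and all $R_e$ equal
$1$, so equality holds.  If $G$ is complete and $H=\gamma(xx^*-I)$ as in the
statement, then $s^-(H)$ and the right-hand side both equal $\gamma^2(n-1)$.

Conversely, suppose that $H_e\ne0$ on every edge and that $s^-(H)$ attains the
bound.  If $G$ were not a block graph, then Theorem~\ref{thm:admissible} would
give $\Lambda(K_e)>R_e$ on some edge, and the inequality would be strict.  So
$G$ is a block graph.  We now use the notation of Section~\ref{sec:blocks},
with $\xi=0$.  By \eqref{eq:block-errors}, $P_e\ne0$ on every edge.

If $G$ were neither a tree nor complete, it would have a block with at least
three vertices that contains a cut vertex $v$.  This vertex has neighbors in
both $V_1$ and $V_2$, so $p_1\ne0$ and $p_2\ne0$.  This contradicts
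Lemma~\ref{lem:cut}.

Finally, let $G$ be complete.  Then $\langle nI-J,M\rangle=0$ by
\eqref{eq:block-errors}.  Both matrices are positive semidefinite, so the range
of $M$ lies in the kernel of $nI-J$, and $M$ is a multiple of $J$.  Thus all
entries of $P$ have the same modulus $\rho>0$.  Equality in Cauchy--Schwarz for
the Gram vectors of $P$ gives $P=\rho xx^*$ with $|x_v|=1$ for all $v$.  By
\eqref{eq:block-errors}, $H=\frac{n\rho}{n-1}(xx^*-I)$.
\end{pf}

\begin{pf}[Proof of Corollary~\ref{cor:signed}]
For a signed adjacency matrix, the right-hand side of \eqref{eq:main} is $n-1$.
If $\gamma(xx^*-I)$ has off-diagonal entries $\pm1$, then $\gamma=\pm1$, and $x$
can be rescaled to have entries $\pm1$.  The matrices obtained in this way are
those of the balanced complete signed graphs when $\gamma=1$, and those of the
antibalanced ones when $\gamma=-1$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:stability}]
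The first bound follows from Lemma~\ref{lem:identity} and
Proposition~\ref{prop:bvd}.  It implies the second bound unless $G$ is a block
graph.

So let $G$ be a block graph that is neither a tree nor complete, and put
$\xi=s^-(H)-(n-1)$.  We may assume that $\xi\le\frac1{50}$.  Let $B$ be a
largest block.  It has $t\ge3$ vertices and contains a cut vertex $v$.  By
\eqref{eq:block-errors}, we have $|P_e|\ge\frac12-\frac1{10}$ on every edge and
$|P_e|\ge\frac23-\frac1{10}$ on the edges of $B$.  In the notation of
Lemma~\ref{lem:cut},
\[
  \lVert p_1\rVert\ge\tfrac{17}{30}\sqrt{t-1},
  \qquad
  \lVert p_2\rVert\ge\tfrac25.
\]

To bound $\lVert H\rVert$, choose a root in $G$.  In each block, take the edges
at the vertex closest to the root.  These edges form a spanning tree, whose
spectral radius is at most $2\sqrt\Delta$.  The remaining edges form
vertex-disjoint cliques on at most $t-1$ vertices.  Since $2\le t-1\le\Delta$,
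\[
  \lVert H\rVert\le\lVert A\rVert\le t-2+2\sqrt\Delta
  \le\tfrac52\sqrt{(t-1)\Delta}.
\]
Lemma~\ref{lem:cut} now gives
$\sqrt{\xi\Delta}\ge\frac{17}{30}\cdot\frac25\cdot\frac4{25}>0.036$.  Hence
$\xi>1/(1000\Delta)$.

It remains to show that the two orders are correct.  Join $k$ disjoint copies
of $C_4$ in a row by bridges.  The resulting graph is bipartite and has
$\bvd=k$ and $s^-=m=n-1+k$.

For the second bound, let $k\ge4$, and let $G_k$ be obtained by joining one
vertex of a triangle to the center of $K_{1,k}$.  Then $n=k+4$ and
$\Delta=k+1$.  The eigenvalues of $G_k$ are $-1$, then $0$ with multiplicity
$k-1$, and the four roots of
\[
  \chi(x)=(x^2-x-2)(x^2-k)-x(x-1).
\]
This polynomial is negative at $-\sqrt k$, $-1$, and $2$, and positive at $0$.
So it has two positive roots, one root in $(-1,0)$, and one root
$\mu<-\sqrt k$.  The last root satisfies
\[
  \mu^2=k+1+\frac2{\mu^2-\mu-2}<k+1+\frac2k.
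\]
Therefore $s^-(G_k)<n-1+2/k$.  Together with the second bound and $\Delta<n$,
this also proves the final assertion.
\end{pf}

\begin{remark}
Theorem~\ref{thm:coloring} also localizes the matrix inequality on which
\cite{LTZ,HLW,HuHan} are based.  Let $G$ be connected, let $K$ be admissible,
and let $M$ be positive semidefinite and entrywise nonnegative.  Then
\[
  \one^\top M\one\ge\langle J-K,M\rangle
  \ge\sum_{e\in E(G)}\frac{4M_e}{2-R_e}.
\]
Since $\sum_e(2-R_e)=2m-n+1$, Cauchy--Schwarz turns this linear inequality into
$4\bigl(\sum_e\sqrt{M_e}\bigr)^2\le(2m-n+1)\,\one^\top M\one$, which is
\cite[Theorem~2.1]{LTZ}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AbiadEtAl}
A.~Abiad, L.~de Lima, D.~N.~Desai, K.~Guo, L.~Hogben, and J.~Madrid,
Positive and negative square energies of graphs,
\emph{Electron. J. Linear Algebra} 39 (2023), 307--326.

\bibitem{AHL}
S.~Akbari, F.-T.~Hu, and Y.-Y.~Liu,
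Positive and negative square energies of $2$-connected graphs,
arXiv:2609.04069, 2026.

\bibitem{AkbariLinear}
S.~Akbari, H.~Kumar, B.~Mohar, and S.~Pragada,
A linear lower bound for the square energy of graphs,
\emph{Electron. J. Combin.} 32 (2025), Paper P3.53.

\bibitem{AKMPZ}
S.~Akbari, H.~Kumar, B.~Mohar, S.~Pragada, and S.~Zhang,
Refinement of a conjecture on positive square energy of graphs,
arXiv:2506.07264, 2025.

\bibitem{AndoLin}
T.~Ando and M.~Lin,
Proof of a conjectured lower bound on the chromatic number of a graph,
\emph{Linear Algebra Appl.} 485 (2015), 480--484.

\bibitem{CoutinhoSpier}
G.~Coutinho and T.~J.~Spier,
Sums of squares of eigenvalues and the vector chromatic number,
arXiv:2308.04475, 2023.

\bibitem{CFKS}
H.~L.~Cycon, R.~G.~Froese, W.~Kirsch, and B.~Simon,
\emph{Schr\"odinger Operators}, Springer, Berlin, 1987.

\bibitem{EFGW}
C.~Elphick, M.~Farber, F.~Goldberg, and P.~Wocjan,
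Conjectured bounds for the sum of squares of positive eigenvalues of a graph,
\emph{Discrete Math.} 339 (2016), 2215--2223.

\bibitem{ElphickLinz}
C.~Elphick and W.~Linz,
Symmetry and asymmetry between positive and negative square energies of graphs,
\emph{Electron. J. Linear Algebra} 40 (2024), 418--432.

\bibitem{Hong}
Y.~Hong,
A bound on the spectral radius of graphs,
\emph{Linear Algebra Appl.} 108 (1988), 135--139.

\bibitem{HuHan}
F.-T.~Hu and X.~Han,
From the square-energy conjecture to signed graphs: sharp bounds for positive
square energy, arXiv:2608.18492, 2026.

\bibitem{HLW}
F.-T.~Hu, Y.-Y.~Liu, and Y.~Wang,
Extremal graphs for a conjecture on the square energy of graphs,
arXiv:2608.17329, 2026.

\bibitem{LiShiGutman}
X.~Li, Y.~Shi, and I.~Gutman,
\emph{Graph Energy}, Springer, New York, 2012.

\bibitem{LiuNing}
L.~Liu and B.~Ning,
Unsolved problems in spectral graph theory,
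\emph{Oper. Res. Trans.} 27 (2023), no.~4, 33--60.

\bibitem{LTZ}
Y.~Liu, Q.~Tang, and S.~Zhang,
The positive and negative square-energy conjecture,
arXiv:2607.18031, 2026.

\bibitem{LyonsPeres}
R.~Lyons and Y.~Peres,
\emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{PoljakTurzik}
S.~Poljak and D.~Turz\'ik,
A polynomial time heuristic for certain subgraph optimization problems with
guaranteed worst case bound,
\emph{Discrete Math.} 58 (1986), 99--104.

\bibitem{WocjanElphick}
P.~Wocjan and C.~Elphick,
New spectral bounds on the chromatic number encompassing all eigenvalues of the
adjacency matrix,
\emph{Electron. J. Combin.} 20 (2013), Paper P39.

\bibitem{ZhangExtremal}
S.~Zhang,
Extremal values for the square energies of graphs,
arXiv:2409.15504, 2024.

\end{thebibliography}

\end{document}
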